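\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\f{\mathbb{F}}
\def\z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cM{\mathcal{M}}
\def\cX{\mathcal{X}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cotor}{Cotor}

\title[Frobenius splitting and Mahowald invariants]{Frobenius splitting and Mahowald invariants of periodic families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mahowald and Ravenel predicted that the Mahowald invariant turns $v_n$-periodic families into $v_{n+1}$-periodic ones, and so multiplies their stems by $(2^{n+1}-1)/(2^n-1)$ at the prime two. We prove the upper bound $2^{n+1}/(2^n-1)$ at every height, for all families detected by Mahowald's Thom spectrum $y(n)$, without assuming that they survive $K(n)$-localization. The analogous bound for elementary abelian $2$-groups becomes sharp as the rank grows. The proof rests on a multiplicative filtration of the sphere whose associated graded is the May $E_1$-term and whose Tate-valued Frobenius has a retraction.
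\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Periodic families}

We work at the prime two. By the periodicity theorem \cite{HS98}, a finite complex $X$ of type $n\geq 1$ has a $v_n$-self-map $v$. If $x\in\pi_*X$ and all of the classes $v^kx$ are nonzero, they form a \emph{$v_n$-periodic family}. Such families are usually studied through their images in $\pi_*L_{K(n)}X$. The telescope conjecture is false for $n\geq2$ \cite{BHLS23}, so one cannot assume that these images tell the whole story.

Mahowald's Thom spectrum $y(n)$ offers a different test \cite{Mah79}. It is the Thom spectrum of $\Omega J_{2^n-1}S^2\to\Omega^2S^3\to BO$. It has an $E_1$-ring map to $H\f_2$ which identifies $H_*y(n)$ with the subalgebra $\f_2[\xi_1,\dots,\xi_n]$ of the dual Steenrod algebra. Mahowald, Ravenel, and Shick \cite{MRS01} predicted that its periodic homotopy is far larger than its $K(n)$-local homotopy. The families studied in this paper are those which remain nonzero in $y(n)$-homology.

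\subsection{The Mahowald invariant and redshift}

Let $X$ be a $2$-complete finite complex, and let $P_{-N}$ be the stunted real projective spectrum with one cell in each dimension $\geq -N$. Lin's theorem \cite{Lin80} says that the canonical map
\[
\can\colon X\longrightarrow X^{tC_2}\simeq\lim_N\, X\otimes\Sigma P_{-N}
\]
is an equivalence. Given $0\neq x\in\pi_dX$, let $N$ be least such that $x$ has nonzero image in $\pi_d(X\otimes\Sigma P_{-N})$. The lifts of this image to the bottom cell form the \emph{Mahowald invariant} $M(x)\subset\pi_{d+N-1}X$. We write $|M(x)|=d+N-1$.

Mahowald and Ravenel \cite{MR87,MR93} expected $M$ to send $v_n$-periodic families to $v_{n+1}$-periodic families. On stems, this predicts
\begin{equation}\label{Eqn:Pred}
\lim_{k\to\infty}\frac{|M(v^kx)|}{|v^kx|}=\frac{|v_{n+1}|}{|v_n|}=\frac{2^{n+1}-1}{2^n-1}.
\end{equation}
The largest of these ratios appears in the Bredon--L\"offler conjecture, which asserts that $|M(\alpha)|\leq3|\alpha|$ for every $\alpha$ in a positive stable stem \cite{MR93,BG95}. The closest earlier results are the following.
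\begin{enumerate}
\item Mahowald and Ravenel, Sadofsky, and Behrens computed the Mahowald invariants of many classes of heights zero and one \cite{MR93,Sad92,Beh06,Beh07}. Quigley computed $\mathit{tmf}$-based approximations to all of the classes $M(M(2^i))$ \cite{Qui19}.
\item Jones proved that $|M(\alpha)|\geq 2|\alpha|$ in the stable stems \cite{Jon85}. Bruner and Greenlees recast $M$ equivariantly and gave a quadratic upper bound for its analogue in $\mathrm{Ext}$ \cite{BG95}.
\item Behrens and Carlisle related $M$ to equivariant self-maps \cite{BC25}. Burklund, Hausmann, Levy, and Meier constructed these self-maps in general \cite{BHLM26}. This yields the inequality $\geq$ in \eqref{Eqn:Pred}, as we recall in Section \ref{Sec:Lower}.
\item Huang identified the relevant Tate construction of $L_{K(n+1)}X$ with $L_nL_{K(n+1)}X$ \cite{Hua26}. This ties $K(n)$-local upper bounds to weak chromatic splitting, which holds at sufficiently generic primes \cite{BMR26} but is false in general \cite{OAI26}.
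\end{enumerate}

We will also use a version of $|M(x)|$ for the group $C_2^r$. Write $t^r$ for the $r$-fold iterate of $(-)^{tC_2}$, and $\can\colon X\to t^rX$ for the canonical map.

\begin{defin}
For $x\in\pi_dX$, let $\mu_r(x)$ be the supremum of the integers $D$ such that $\can(x)$ lies in the image of $\pi_d\,t^r(\tau_{\geq D}X)\to\pi_d\,t^rX$.
\end{defin}

By Lemma \ref{Lem:Mu}, $\mu_1(x)=|M(x)|$. The expected ratio for $\mu_r$ is $|v_{n+r}|/|v_n|$.

\subsection{Upper bounds from Tate splittings}

To bound $|M(x)|$ from above, one needs a theory whose Tate construction is understood and still detects $x$. Mahowald and Ravenel used $bo$, whose Tate construction is a product of suspensions of $H\z_2$ \cite{DM84}. Quigley used $\mathit{tmf}$, whose Tate construction is a product of suspensions of $bo$ \cite{BR19}. Each of these sees a small part of homotopy, and the pattern stops there because $A/\!/A(3)$ is not the cohomology of a spectrum.

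We prove a splitting of the same shape for a filtered form of the sphere itself. It detects every homotopy class of every finite complex.

\subsection{Statement of main results}

\begin{thm}\label{Thm:Upper}
Let $n,r\geq1$, and let $X$ be a finite complex with cells in dimensions $0$ through $b$. If $x\in\pi_dX$ has nonzero image in $y(n)_dX$, then
\[
\mu_r(x)\leq\frac{2^{n+r}}{2^n-1}\,d+b.
\]
\end{thm}

For instance, a class detected by $y(2)$ satisfies $|M(x)|\leq\frac83d+b$, which is below the Bredon--L\"offler slope. For periodic families, the bound differs from the predicted one by a single unit in the numerator.

\begin{thm}\label{Thm:Periodic}
Let $X$ be a finite complex of type $n\geq1$ with a $v_n$-self-map $v$. Let $x\in\pi_*X$, and suppose that every $v^kx$ is nonzero in $y(n)_*X$. For each $r\geq 1$ there is a constant $C$ such that, for all $k\geq0$,
\[
\frac{2^{n+r}-1}{2^n-1}\,|v^kx|-C\ \leq\ \mu_r(v^kx)\ \leq\ \frac{2^{n+r}}{2^n-1}\,|v^kx|+C.
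\]
\end{thm}

The lower bound is an application of \cite{BHLM26}; our contribution is the upper bound. The quotient of the two slopes tends to $1$ as $n+r\to\infty$. For $r=1$, the limit points of $|M(v^kx)|/|v^kx|$ lie in the intervals
\[
[3,4],\qquad [\tfrac73,\tfrac83],\qquad[\tfrac{15}7,\tfrac{16}7],\qquad\dots\qquad(n=1,2,3,\dots).
\]
These are pairwise disjoint, so the growth of the Mahowald invariants of such a family determines its height.

\begin{rem}
Theorem \ref{Thm:Periodic} covers all of the periodic homotopy of $y(n)$. Indeed, let $K$ be a finite complex of type $n$. Any $v_n$-periodic class in $\pi_*(K\otimes y(n))$ comes from $X=K\otimes Y$ for some finite skeleton $Y$ of $y(n)$. The multiplication $X\otimes y(n)\to K\otimes y(n)$ shows that the hypothesis holds.
\end{rem}

Both upper bounds come from the following theorem about the sphere.

\begin{thm}\label{Thm:Split}
There is a complete filtered $E_\infty$-ring $W$ with the following properties.
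\begin{enumerate}
\item $F^0W$ is the $2$-complete sphere.
\item $\pi_*\gr W\cong\f_2[h_{i,j}:i\geq1,\ j\geq0]$, where $h_{i,j}$ has degree $2^j(2^i-1)-1$ and weight $2^{i+j-1}$.
\item The Tate-valued Frobenius $\varphi\colon F^wW\to(F^{2w}W)^{tC_2}$ is split. More precisely, there is a map of filtered spectra
\[
\rho\colon (F^wW)^{tC_2}\longrightarrow F^{\lceil w/2\rceil}W
\]
with $\rho\varphi\simeq\mathrm{id}$.
\end{enumerate}
\end{thm}

\subsection{Techniques: B\"okstedt periodicity and the Tate-valued Frobenius}

Give $\xi_i$ its Brown--Gitler weight $2^{i-1}$. Up to a unit and terms of higher weight, the Frobenius of $H\f_2\otimes H\f_2$ sends $\xi_i$ to $\xi_{i+1}+y\xi_i^2$, where $y$ generates $\pi_1H\f_2^{tC_2}$. The two terms have the same weight. On associated graded rings, the Frobenius therefore accounts for every polynomial generator except $\xi_1$. The missing generator is the obstruction to lifting $y$ to $W^{tC_2}$. Once we freely adjoin a lift of $y$, the Tate construction becomes a completed sum of suspensions of $W$.

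To realize the weight filtration coherently, we descend along $H\f_2^{\otimes(s+1)}\to H\f_2$ and use B\"okstedt's theorem \cite{Bok85}. Filtering a ring by the Whitehead towers of a descent complex is the method of \cite{GIKR22,HRW22}, and Lemma \ref{Lem:Levels} is close to the computations of Baker and Lazarev \cite{BL01}. The ring in Theorem \ref{Thm:Split}(2) is the $E_1$-term of May's spectral sequence \cite{May66}, with a different third grading. Hahn and Wilson used a Real form of B\"okstedt periodicity to reprove Lin's theorem \cite{HW21}. Other multiplicative filtrations of the sphere are studied in \cite{Ant25}. The Tate-valued Frobenius is that of Nikolaus and Scholze \cite{NS18}.

\subsection{What remains open}

We do not prove the equality \eqref{Eqn:Pred}, and we do not show that the classes $M(v^kx)$ are $v_{n+1}$-periodic. We also do not prove the Bredon--L\"offler conjecture. For classes which vanish in $y(n)$-homology, our method gives only the weaker estimates of Proposition \ref{Prop:Weight} and Corollary \ref{Cor:Adams}.

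\subsection{Outline}
In Section \ref{Sec:May}, we construct $W$ and a compatible filtration of $y(n)$, and prove the first two parts of Theorem \ref{Thm:Split}.

In Section \ref{Sec:Frob}, we compute the Frobenius of $W$ and prove the third part.

In Section \ref{Sec:MI}, we deduce Theorems \ref{Thm:Upper} and \ref{Thm:Periodic}.

\subsection{Conventions}
We write $H=H\f_2$ and $\otimes$ for the smash product. Homotopy groups of finite complexes are $2$-completed, and group actions are trivial unless specified.

A filtered spectrum $E$ is a sequence $\cdots\to F^1E\to F^0E$, and $\gr^wE=F^wE/F^{w+1}E$. We call $w$ the \emph{weight}. Filtered spectra are symmetric monoidal under Day convolution. The shift $E(k)$ has $F^wE(k)=F^{\max(w-k,0)}E$. We say $E$ is \emph{complete} if $\lim_wF^wE=0$, and write $\widehat E$ for its completion. A map which is an equivalence on $\gr$ is an equivalence on completions.

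\section{The May filtrations of the sphere and of $y(n)$}\label{Sec:May}

We filter each term of an Adams resolution and then totalize. Throughout this section $n\geq0$, and $y(0)$ is the sphere $S$.

\subsection{Descent along $y(n)\to H$}

A map of $E_1$-rings $Y\to B$ has an Amitsur complex $B^{\otimes_Y(\bullet+1)}$. This cosimplicial spectrum is a symmetric monoidal functor of the arrow $Y\to B$. Put
\[
A^s=H^{\otimes(s+1)},\qquad M_n^s=H^{\otimes_{y(n)}(s+1)},
\]
so that $M_0^\bullet=A^\bullet$. Among arrows of $E_1$-rings, $S\to H$ is a commutative algebra and $y(n)\to H$ is a module over it. Hence $A^\bullet$ is a cosimplicial $E_\infty$-ring and $A^\bullet\to M_n^\bullet$ is a map of $A^\bullet$-modules. The edges $(k-1,k)$, $1\leq k\leq s$, give compatible decompositions of rings and modules
\begin{equation}\label{Eqn:Edges}
A^s\simeq A^1\otimes_H\cdots\otimes_HA^1,\qquad M^s_n\simeq M^1_n\otimes_H\cdots\otimes_HM^1_n.
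\end{equation}
Thus $\pi_*A^s=\f_2[\xi_i^{(k)}:i\geq1,\ 1\leq k\leq s]$, where $\xi_i^{(k)}$ comes from the $k$-th edge. Multiplication gives an augmentation $A^\bullet\to H$.

By B\"okstedt's theorem, $\pi_*(H\otimes_{A^1}H)=\mathrm{THH}_*(\f_2)$ is the Hopf algebra $C=\f_2[\mu]$ with $|\mu|=2$. The class $\mu$ is primitive for degree reasons. Let $N_n\subset C$ be the span of $1,\mu,\dots,\mu^{2^n-1}$.

\begin{lem}\label{Lem:Bok}
We have $\pi_*(H\otimes_{A^s}H)=C^{\otimes s}$, and $\pi_*(M^s_n\otimes_{A^s}H)$ is its subcomodule $N_n^{\otimes s}$.
\end{lem}

\begin{proof}
By \eqref{Eqn:Edges} we may take $s=1$. We have $M_n^1\simeq H\otimes_{H\otimes y(n)}(H\otimes H)$, and $\pi_*A^1$ is free over $H_*y(n)$. Therefore $\pi_*M_n^1=\pi_*A^1/(\xi_1,\dots,\xi_n)$.

The codegeneracy $M_n^1\to H$ induces a map $M^1_n\otimes_{A^1}H\to H\otimes_{A^1}H$. On K\"unneth spectral sequences, it is the inclusion
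\[
\Lambda(\sigma\xi_1,\dots,\sigma\xi_n)\subset\Lambda(\sigma\xi_1,\sigma\xi_2,\dots),\qquad|\sigma\xi_i|=2^i.
\]
Both sides are even, so both spectral sequences collapse. Hence $\pi_*(M_n^1\otimes_{A^1}H)$ injects into $C$. It has one class in each of the degrees $0,2,\dots,2^{n+1}-2$, so its image is $N_n$.
\end{proof}

\subsection{The weight filtration}

Let $B^{s,q}=H^{\otimes_{A^s}(q+1)}$. This is a bicosimplicial $E_\infty$-ring.

\begin{defin}
Set
\[
F^w\cM_n^s=\Tot_{[q]}\ \tau_{\geq2w}\big(M_n^s\otimes_{A^s}B^{s,q}\big),\qquad W(n)=\Tot_{[s]}\cM_n^s.
\]
We write $\cA^s=\cM_0^s$ and $W=W(0)$.
\end{defin}

These filtered spectra are complete, being limits of Whitehead towers. The Whitehead tower is lax symmetric monoidal, so $\cA^s$ and $W$ are filtered $E_\infty$-rings. There is a filtered map $W\to W(n)$. Note that $F^0\cA^0=H$ and $F^1\cA^0=0$.

The fiber of $A^s\to H$ is $1$-connective, so descent converges for connective modules and $F^0\cM^s_n=M_n^s$. The same argument for $y(n)\to H$ gives $F^0W(n)=y(n)$ when $n\geq1$. Finally, $F^0W=\Tot A^\bullet$ is the $2$-complete sphere by convergence of the Adams resolution. This is Theorem \ref{Thm:Split}(1).

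\begin{lem}\label{Lem:Levels}
Give $\xi_i^{(k)}$ weight $2^{i-1}$.
\begin{enumerate}
\item The map $\pi_*F^w\cA^s\to\pi_*A^s$ is injective. Its image is spanned by the monomials of weight at least $w$.
\item $\pi_*\gr\cM_n^\bullet$ is the cobar complex of the primitively generated Hopf algebra $\f_2[\xi_i:i>n]$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{Lem:Bok}, $\pi_*(M_n^s\otimes_{A^s}B^{s,\bullet})$ is the cobar complex of the $C^{\otimes s}$-comodule $N_n^{\otimes s}$. It is concentrated in even degrees, so
\begin{equation}\label{Eqn:Cotor}
\pi_t\gr^w\cM_n^s=\Cotor_{C^{\otimes s}}^{2w-t,\,2w}(N_n^{\otimes s},\f_2).
\end{equation}
As a coalgebra, $C$ is the tensor product of the exterior coalgebras $\langle1,\mu^{2^{i-1}}\rangle$ for $i\geq1$, and $N_n$ is the product of the first $n$ factors. It follows that $\pi_*\gr\cA^s$ is polynomial on classes $z_i^{(k)}$, represented by $\mu^{2^{i-1}}$ in the $k$-th factor. The class $z_i^{(k)}$ has degree $2^i-1$ and weight $2^{i-1}$. It also follows that $\pi_*\gr\cM_n^s$ is the quotient of this ring by the $z_i^{(k)}$ with $i\leq n$.

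In particular $\gr^w\cA^s$ is $w$-connective. By completeness, so is $F^w\cA^s$, and the spectral sequence of the filtered spectrum $\cA^s$ converges strongly to $\pi_*A^s$. Its first page and its abutment have the same finite dimension in each degree, so it collapses. This proves injectivity. Lifts of the $z_i^{(k)}$ are polynomial generators of $\pi_*A^s$, and $\pi_*F^w\cA^s$ is spanned by the monomials in these lifts of weight at least $w$.

A monomial of degree $t$ with $\ell$ factors has weight $(t+\ell)/2$. So in degree $t$, the subspace $F^w$ is the $(2w-t)$-th power of the augmentation ideal. This does not depend on the choice of generators, which proves (1).

The Milnor coproduct makes each $\xi_i$ primitive modulo the square of the augmentation ideal. This proves (2) for $n=0$. The general case follows by dividing out the generators of degree at most $2^n-1$.
\end{proof}

\begin{lem}\label{Lem:Finite}
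The normalized terms of the cosimplicial spectrum $\gr^w\cM_n^\bullet$ vanish in cosimplicial degrees $s>w$. Consequently, its totalization is preserved by every exact functor.
\end{lem}

\begin{proof}
A normalized cobar monomial of length $s$ has weight at least $s$. Exact functors preserve normalized terms and partial totalizations.
\end{proof}

\subsection{The associated graded}

By Lemmas \ref{Lem:Levels} and \ref{Lem:Finite}, there is a spectral sequence, finite in each weight,
\begin{equation}\label{Eqn:SS}
E_2=\f_2[h_{i,j}:i>n,\ j\geq0]\Longrightarrow\pi_*\gr W(n).
\end{equation}
Here $h_{i,j}=[\xi_i^{2^j}]$ has degree $2^j(2^i-1)-1$ and weight $2^{i+j-1}$.

\begin{prop}\label{Prop:Lines}
\begin{enumerate}
\item $F^0W/F^{w+1}W$ has no homotopy above degree $2w$.
\item For $n\geq1$, $F^wW(n)$ has no homotopy below degree $(2-2^{1-n})w$.
\end{enumerate}
\end{prop}

\begin{proof}
The ratio of the degree of $h_{i,j}$ to its weight is $2-2^{1-i}(1+2^{-j})$. This is less than $2$, which gives (1). For $i>n$ it is at least $2-2^{1-n}$. This gives (2) for $\gr^wW(n)$, and then for $F^wW(n)$ by completeness.
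\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Split}(2)]
We show that \eqref{Eqn:SS} collapses for $n=0$; compare \cite{Pri73}. Up to a shift in each weight, it is the spectral sequence of the bicosimplicial ring $\pi_*B^{\bullet,\bullet}=\mathrm{Sym}(\pi_2B^{\bullet,\bullet})$. Declaring $\pi_2$ primitive makes this a bicosimplicial Hopf algebra, so \eqref{Eqn:SS} is a spectral sequence of Hopf algebras. The $h_{i,j}$ are primitive, since $E_2$ is $\f_2$ in cosimplicial degree zero.

A first nonzero differential $d_m$, $m\geq2$, would send some $h_{i,j}$ to a nonzero primitive. This would be a sum of classes $h_{a,b}^{2^c}$ with $2^c=m+1$, so $c\geq2$. Twice the weight minus the degree is $2^j+1$ on $h_{i,j}$, and a differential raises this quantity by one. Hence $2^j+2=2^c(2^b+1)$. The right side is divisible by $4$, which forces $j=1$. It is also at least $8$, a contradiction.

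Thus $\pi_*\gr W$ is a commutative $\f_2$-algebra with a filtration, finite in each weight, whose associated graded is polynomial on the $h_{i,j}$. It is therefore polynomial on lifts of them.
\end{proof}

\section{Splitting the Tate-valued Frobenius}\label{Sec:Frob}

We compute the Frobenius on each $\cA^s$, and then adjoin one generator to cancel what it misses.

\subsection{The filtered Frobenius}

The Tate construction is exact and lax symmetric monoidal \cite[Theorem I.3.1]{NS18}. So the formulas
\[
F^wT=(F^wW)^{tC_2},\qquad F^wT^s=(F^w\cA^s)^{tC_2}
\]
define a filtered $E_\infty$-ring $T$ and a cosimplicial $T$-algebra $T^\bullet$. By Lemma \ref{Lem:Finite},
\begin{equation}\label{Eqn:TTot}
\gr^wT\simeq\Tot\gr^wT^\bullet,
\end{equation}
and the normalized terms on the right vanish above degree $w$.

For a filtered $E_\infty$-ring $E$, the Tate diagonal and the multiplication give maps
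\[
\varphi\colon F^wE\longrightarrow(F^wE\otimes F^wE)^{tC_2}\longrightarrow(F^{2w}E)^{tC_2},
\]
where $C_2$ permutes the factors in the middle. These are natural in $E$ and $w$. For $w=0$ we get the Tate-valued Frobenius of $F^0E$, which is a ring map \cite[Section IV.1]{NS18}.

Define $W'$ by $F^wW'=F^{\lceil w/2\rceil}W$. Then $\gr^{2w}W'=\gr^wW$ and $\gr^{2w+1}W'=0$, and $\varphi$ is a filtered map $W'\to T$.

\subsection{The Frobenius on the weight filtration}

Write $\pi_*H^{tC_2}=\f_2[y^{\pm1}]$ with $|y|=1$. Let $y_0,\dots,y_s\in\pi_1F^0T^s$ be the images of $y$ under the vertex maps $T^0\to T^s$.

The zeroth vertex makes each $F^w\cA^s$ an $H$-module. A connective $H$-module $L$ satisfies $\pi_dL^{tC_2}=\prod_j\pi_{d-j}L\cdot y^j$, naturally in $L$. By Lemma \ref{Lem:Levels}(1), each $\pi_*F^wT^s$ therefore injects into $\pi_*F^0T^s$, and
\[
\pi_*\gr T^s=\f_2[y^{\pm1}][\xi_i^{(k)}].
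\]
We use square brackets for leading terms.

\begin{lem}\label{Lem:Frob}
The classes $y_{k-1}+y_k$ lie in $F^1$. The ring $\pi_*\gr T^s$ is polynomial over $\f_2[y^{\pm1}]$ on the classes $[y_{k-1}+y_k]$ of weight $1$ and the classes $[\varphi(\xi_i^{(k)})]$ of weight $2^i$, where $1\leq k\leq s$ and $i\geq1$.
\end{lem}

\begin{proof}
First take $s=1$. Let $z$ generate $H^1(\mathbb{R}P^\infty)$, and let $z_0,z_1$ be its images in $A^1$-cohomology under the two vertex maps. We choose the Milnor generators so that $z_1=\sum_{i\geq0}\xi_iz_0^{2^i}$, with $\xi_0=1$.

The Frobenius $H\to H^{tC_2}$ is the total square $\sum_j y^jSq^j$ \cite[Theorem IV.1.15]{NS18}. By naturality, $\varphi(z_k)=z_k+y_kz_k^2$. Applying the ring map $\varphi$ to the formula for $z_1$ gives
\[
z_1+y_1z_1^2=\sum_{i\geq0}\varphi(\xi_i)\,(z_0+y_0z_0^2)^{2^i}.
\]
Comparing coefficients of $z_0^{2^{i+1}}$, we obtain
\begin{equation}\label{Eqn:Frob}
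\xi_{i+1}+y_1\xi_i^2=\varphi(\xi_{i+1})+y_0^{2^i}\varphi(\xi_i)\qquad(i\geq0).
\end{equation}
Since $\varphi$ doubles weights, $\varphi(\xi_{i+1})$ lies in $F^{2^{i+1}}$. So \eqref{Eqn:Frob} shows that $y_0+y_1\in F^1$ and
\[
[y_0+y_1]=\xi_1,\qquad[\varphi(\xi_i)]=y^{-2^i}(\xi_{i+1}+y\xi_i^2)\quad(i\geq1).
\]
For general $s$, these formulas hold on each edge. They are a triangular change of polynomial generators.
\end{proof}

\subsection{Adjoining a lift of $y$}

The map $T\to T^0$ identifies $\gr^0T$ with $H^{tC_2}$. Let $h\in\pi_0F^1T$ be the boundary of $y\in\pi_1\gr^0T$, and let $Z$ be the cofiber of the $T$-module map $h\colon T(1)\to T$. Let $R$ be the free $E_1$-$T$-algebra on the pointed module $T\to Z$. Its James filtration has quotients
\[
(Z/T)^{\otimes_T k}=\Sigma^kT(k),\qquad k\geq0.
\]
In particular $\gr^0R=\gr^0T$. The tautological nullhomotopy of $h$ in $F^1Z$ determines a class $u\in\pi_1F^0R$ which lifts $y$.

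Multiplication by $u$ induces multiplication by the unit $y$ on $\gr R$, so it is an equivalence $\Sigma\widehat R\to\widehat R$. We may therefore use its powers $u^m$ for all $m\in\z$. The next result is our counterpart of the splittings of $bo^{tC_2}$ and $\mathit{tmf}^{tC_2}$.

\begin{thm}\label{Thm:Tate}
The map
\[
\sum_m u^m\varphi\colon\ \bigoplus_{m\in\z}\Sigma^mW'\longrightarrow\widehat R
\]
is an equivalence on $\gr$.
\end{thm}

\begin{proof}
Put $R^s=R\otimes_TT^s$. The James filtration of $\gr^wR^s$ is finite, with quotients $\Sigma^k\gr^{w-k}T^s$ for $0\leq k\leq w$, and likewise for $\gr^wR$. So \eqref{Eqn:TTot} gives $\gr^wR\simeq\Tot\gr^wR^\bullet$, and this totalization is again finite.

We compute the terms. Since $F^1T^0=0$, the class $h$ has a unique nullhomotopy in $F^1T^0$. Its difference with the tautological nullhomotopy is a class $e\in\pi_1F^1(Z\otimes_TT^0)$, which gives a splitting
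\[
Z\otimes_TT^0\simeq T^0\oplus\Sigma T^0(1).
\]
The two nullhomotopies determine the lifts $y_0$ and $u$ of $y$, so $e$ maps to $u+y_0$ in $\pi_1F^0R^0$. Base change along the zeroth vertex shows that $R^s$ is the free $E_1$-$T^s$-algebra on $e$. Thus
\[
\pi_*F^wR^s=\bigoplus_{k\geq0}\pi_*F^{\max(w-k,0)}T^s\cdot e^k.
\]
These groups inject into $\pi_*F^0R^s$, and $\pi_*\gr R^s=(\pi_*\gr T^s)[e]$.

For $0\leq k\leq s$, put $e_k=u+y_k=e+(y_0+y_k)$. This class lies in $F^1$. By Lemma \ref{Lem:Frob}, the ring $\pi_*\gr R^s$ is polynomial over $\f_2[y^{\pm1}]$ on $[e_0],\dots,[e_s]$ and the classes $[\varphi(\xi_i^{(k)})]$. A cosimplicial operator $\theta$ commutes with $\varphi$. It fixes $u$, so it sends $e_k$ to $e_{\theta(k)}$. We obtain an isomorphism of cosimplicial rings
\[
\pi_*\gr R^\bullet\ \cong\ \f_2[y^{\pm1}]\otimes\pi_*\gr\cA^\bullet\otimes\f_2[e]^{\otimes(\bullet+1)}.
\]
The first factor is constant. The second is included by $\varphi$, with its weights doubled. The third is the Amitsur complex of $\f_2\to\f_2[e]$, whose cohomology is $\f_2$ in degree zero.

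By the Eilenberg--Zilber theorem, $\pi_*\gr^{2w+1}R^\bullet$ is acyclic, and
\[
\sum_my^m\varphi\colon\ \bigoplus_m\Sigma^m\gr^w\cA^\bullet\longrightarrow\gr^{2w}R^\bullet
\]
is an isomorphism on the $E_2$-pages of the totalization spectral sequences. All of these totalizations are finite. Hence $\gr^{2w+1}R=0$ and $\bigoplus_m\Sigma^m\gr^wW\simeq\gr^{2w}R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Split}(3)]
By Theorem \ref{Thm:Tate}, $\widehat R$ is the completion of $\bigoplus_m\Sigma^mW'$. Since $W'$ is complete, the projection onto the summand $m=0$ extends to a map $\widehat R\to W'$. Let $\rho$ be the composite $T\to\widehat R\to W'$. Then $\rho\varphi\simeq\mathrm{id}$.
\end{proof}

\section{Mahowald invariants}\label{Sec:MI}

We now apply the retraction $\rho$. Section \ref{Sec:Prelim} compares $\mu_1$ with the Mahowald invariant, Section \ref{Sec:Upper} proves the upper bounds, and Section \ref{Sec:Lower} treats periodic families.

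\subsection{Preliminaries}\label{Sec:Prelim}

The following is the standard comparison of the cellular and Postnikov filtrations of the Tate construction; see also \cite{BG95}.

\begin{lem}\label{Lem:Mu}
For $0\neq x\in\pi_dX$, we have $\mu_1(x)=|M(x)|$.
\end{lem}

\begin{proof}
By definition, $|M(x)|\geq d+k$ exactly when $x$ vanishes in $\pi_d(X\otimes\Sigma P_{-k})$. Let $\sigma$ be the sign representation. The fiber of $X^{tC_2}\to X\otimes\Sigma P_{-k}$ is $(\Sigma^{-k\sigma}X)^{hC_2}$. So if $x$ vanishes, then $\can(x)$ comes from a Borel equivariant map $S^{d+k\sigma}\to X$. This map lifts to $\tau_{\geq d+k}X$, and so $\mu_1(x)\geq d+k$. The converse holds because $\pi_d(\tau_{\geq d+k}X\otimes\Sigma P_{-k})=0$.
\end{proof}

\begin{defin}
Let $X$ be a finite complex and $0\neq x\in\pi_dX$. The \emph{weight} $w(x)$ is the largest $w$ such that $x$ lifts to $\pi_d(F^wW\otimes X)$.
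\end{defin}

The weight is finite, since $W$ is complete and the homotopy groups of $(F^0W/F^wW)\otimes X$ are finite.

\subsection{Upper bounds}\label{Sec:Upper}

\begin{prop}\label{Prop:Weight}
Let $X$ be a finite complex with cells in dimensions at most $b$, and let $0\neq x\in\pi_dX$. Then
\[
\mu_r(x)\leq2^{r+1}w(x)+b.
\]
\end{prop}

\begin{proof}
Define filtered maps $\rho_r\colon t^r(F^wW)\to F^{\lceil w/2^r\rceil}W$ by $\rho_1=\rho$ and $\rho_r=\rho\circ(\rho_{r-1})^{tC_2}$. On $F^0W$, both $\can$ and $\varphi$ preserve the unit. So $\rho\circ\can$ is a self-map of the $2$-complete sphere of degree one, and is therefore the identity. Naturality of $\can$ and induction give $\rho_r\circ\can\simeq\mathrm{id}$. Since $X$ is finite, $t^r$ commutes with $-\otimes X$, and we may tensor all of these maps with $X$.

Put $w=w(x)$, and suppose that $\can(x)$ lifts to $t^r(\tau_{\geq D}X)$ for some $D>2^{r+1}w+b$. By Proposition \ref{Prop:Lines}(1), the spectrum $(F^0W/F^{2^rw+1}W)\otimes X$ has no homotopy in degrees $\geq D$. Hence $\tau_{\geq D}X\to X$ lifts to $F^{2^rw+1}W\otimes X$, and $\can(x)$ lifts to $t^r(F^{2^rw+1}W)\otimes X$. Applying $\rho_r$, we see that $x$ lifts to $F^{w+1}W\otimes X$. This contradicts the definition of $w$.
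\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Upper}]
Put $w=w(x)$. The map $W\to W(n)$ shows that the image of $x$ in $y(n)_dX$ comes from $\pi_d(F^wW(n)\otimes X)$, so this group is nonzero. Since $X$ is connective, Proposition \ref{Prop:Lines}(2) gives $d\geq(2-2^{1-n})w$. Equivalently, $w\leq2^{n-1}d/(2^n-1)$. Now apply Proposition \ref{Prop:Weight}.
\end{proof}

Without any hypothesis on $y(n)$, we can still estimate the weight by the Adams filtration.

\begin{cor}\label{Cor:Adams}
Suppose that $X$ has cells in dimensions $0$ through $b$, and that $x\in\pi_dX$ has Adams filtration exactly $f$. Then $\mu_r(x)\leq2^{r+1}(d+f)+b$.
\end{cor}

\begin{proof}
Each $F^w\cA^s\otimes X$ is $w$-connective. So a class in $\pi_d(F^wW\otimes X)$ vanishes in the $s$-th partial totalization whenever $s<w-d$. Its image in $\pi_dX$ therefore has Adams filtration at least $w-d$. Thus $w(x)\leq d+f$.
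\end{proof}

\subsection{Mahowald invariants of $v_n$-periodic families}\label{Sec:Lower}

Let $G=C_2^r$, and put $c(K)=n+\rk(G/K)$ for $K\leq G$. Let $V=2^n\mathbb{C}[G]-\mathbb{C}$, so that $\dim_{\mathbb C}V^K=2^{c(K)}-1$. We need one case of the equivariant periodicity theorem.

\begin{thm}[{\cite[Theorems 1.3 and 1.10]{BHLM26}}]\label{Thm:BHLM}
There is a compact $2$-local $G$-spectrum $\cX$ such that $\Phi^K\cX$ has type $c(K)$ for all $K\leq G$. Every such $\cX$ has a self-map $S^{mV}\otimes\cX\to\cX$, for some $m\geq1$, which induces a $v_{c(K)}$-self-map on each $\Phi^K\cX$.
\end{thm}

In the notation of their Theorem 1.10, this is the case in which every subgroup belongs to the class $v$, every $k_H$ is $1$, and $l_H(H')=0$ for every inclusion of index two.

\begin{proof}[Proof of Theorem \ref{Thm:Periodic}]
After suspending $X$ we may assume that it is connective. The upper bound is then Theorem \ref{Thm:Upper}.

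For the lower bound, let $U$ be the reduced real regular representation of $G$. For compact $\cX$, every map $\Phi^G\cX\to\Phi^G\cX'$ is induced by a $G$-map $\cX\to S^{aU}\otimes\cX'$ for some $a$. Consider the finite spectra which are retracts of $\Phi^G\cX$ for some compact $\cX$ with type function at least $c$. By the lifting property just stated, they form a thick subcategory. It contains a complex of type $n$ by Theorem \ref{Thm:BHLM}, so it contains $X$ by the thick subcategory theorem \cite{HS98}. Choose such an $\cX$ for $X$. After adding a summand, we may assume that its type function is exactly $c$.

Let $g\colon S^{mV}\otimes\cX\to\cX$ be a self-map as in Theorem \ref{Thm:BHLM}. By the asymptotic naturality of $v_n$-self-maps \cite{HS98}, we may replace $g$ by a power so that the inclusion $X\to\Phi^G\cX$ intertwines $v^\ell$ and $\Phi^Gg$ for some $\ell\geq1$. For $a$ large, the classes $v^jx$ with $0\leq j<\ell$ and the retraction $\Phi^G\cX\to X$ lift to $G$-maps
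\[
S^{|v^jx|-aU}\to\cX,\qquad\cX\to S^{aU}\otimes X.
\]
Composing these with $g^q$ gives a $G$-map
\[
S^{|v^jx|+qmV-2aU}\longrightarrow X
\]
whose geometric fixed point map is $v^{q\ell+j}x$. Its source has underlying dimension
\[
D=qm\,(2^{n+r+1}-2)+O(1),\qquad\text{while}\qquad|v^{q\ell+j}x|=qm\,(2^{n+1}-2)+O(1).
\]
As a Borel equivariant map, it lifts to $\tau_{\geq D}X$. Now apply the natural transformation from $\Phi^G$ to the iterated Tate construction, which is $\can$ on $X$. We find that $\mu_r(v^{q\ell+j}x)\geq D$, which is the required lower bound.
\end{proof}

\end{document}
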